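\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{center}
{\Large\bf Dual Entropy in Virtually Abelian Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\gamma$ be an automorphism of a crystallographic group. Brown and
Germain expressed its dual entropy $ha(\gamma)$ in terms of the eigenvalues
of an integer matrix. We give a short, self-contained proof of their
theorem which uses no operator algebra entropy and no extension cocycles.

On an abelian group, Plancherel's theorem identifies $ha(\cdot)$ with the
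topological entropy of the dual automorphism. A count of coset
representatives then shows that $ha(\cdot)$ is unchanged by restriction to
an invariant abelian subgroup of finite index. This subgroup need be neither
normal nor finitely generated.
\end{abstract}

\parskip2mm

\section{Introduction}

Let $G$ be a discrete group with a finitely generated normal abelian
subgroup $A$ of finite index, and let $\gamma \in Aut(G)$ satisfy
$\gamma(A) = A$. In [BG], Brown and Germain introduced the dual entropy
$ha(\cdot)$ and proved that
$$ha(\gamma) = ha(\gamma|_A) = \sum_i \log \max(1, |\lambda_i|),$$
where the $\lambda_i$ are the eigenvalues of $\gamma$ on $A$ modulo torsion.
This determines the dual entropy of every automorphism of a crystallographic
group (cf.\ [BG, Thm.\ 6.4, Cor.\ 6.7]).

Theirs is the only earlier proof we know. Its lower bound compares
$ha(\cdot)$ with the $C^*$-algebra entropy of [Br] and then appeals to
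[Vo, Prop.\ 4.8], which in turn rests on the variational principle and on
Connes--Narnhofer--Thirring entropy. The abelian case also invokes Peters'
duality theorem [Pet]. The upper bound for $G$ combines a cocycle estimate
for group extensions with a construction of F{\o}lner parallelepipeds.

Two observations let us do without this machinery. The first concerns a
probability function $f$ on an abelian group which is almost invariant under
long orbit segments. The probability density $|\widehat{\sqrt f}\,|^2$ is
concentrated on an exponentially small part of the dual group, and it is
bounded by $|\supp f|$. Hence the support is exponentially large. The second
concerns the passage from $A$ to $G$. If a transversal $R$ is compared with
$\gamma^j(R)$ only once every $l$ steps, then the entropy lost is $O(1/l)$,
however $\gamma$ moves $R$. So no cocycle has to be computed.

Several ingredients are borrowed, and we reprove each of them. The rules in
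section 2 and the convolution $f_n$ in Lemma 3.2 come from [BG]. The bound on
the support of $f_n$ is one half of Peters' theorem, and the idea of treating
it by Fourier transforms of iterated convolutions is his (cf.\ [Pet]; see
also the appendix of [DGV]). Formula (1) and the volume calculation in Lemma
5.1 follow Bowen [Bo]. Estimate (2) is a generating function version of a
familiar count of orbits which stay close for most of the time (cf.\ [Ka],
[Li, Lem.\ 4.1]).

The plan is the following. Section 2 recalls the definition. Section 3 proves
that dual entropy is dual to topological entropy on abelian groups (Theorem
3.3, which is [BG, Thm.\ 4.2]). Section 4 treats abelian subgroups of finite
index, and section 5 deduces the theorem of Brown and Germain (Theorem 5.2,
Corollary 5.3). Question 5.13 of [BG] asks whether dual entropy is unchanged
by restriction to an invariant normal subgroup of finite index. Proposition
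4.1 says yes for all abelian subgroups. A closing example, not needed for the
proof, shows that the answer is no in general.

\section{Definition of Dual Entropy}

Let $\alpha$ be an action of a discrete group $G$ on a unital commutative
$C^*$-algebra $B$. For a finite set $\omega \subset G$ and $\delta > 0$,
consider the finitely supported nonnegative functions $T : G \to B$ with
$$\sum_g T(g) = 1, \qquad
\Big\| \sum_g |\alpha_s(T(s^{-1}g)) - T(g)| \Big\| < \delta
\quad (s \in \omega).$$
The action is {\em amenable} if there is such a $T$ for every
$(\omega,\delta)$.

\begin{definition}[{[BG]}]
{\em Let $ra_G(\omega,\delta)$ be the least value of $|\supp T|$ over all
amenable actions and all $T$ as above. For $\gamma \in Aut(G)$ write
$\omega_n = \bigcup_{0 \le j < n} \gamma^j(\omega)$ and set
$$ha(\gamma,\omega,\delta) = \limsup_{n \to \infty} \frac1n
\log ra_G(\omega_n,\delta), \qquad
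ha(\gamma) = \sup_{\omega,\delta} ha(\gamma,\omega,\delta).$$}
\end{definition}

Every group below is amenable, and for such groups scalar functions suffice.
A {\em probability function} is a nonnegative $f \in l^1(G)$ of sum one. Put
$s.f(g) = f(s^{-1}g)$, and call $f$ {\em $(\omega,\delta)$-invariant} if it is
a finitely supported probability function with $\|s.f - f\|_1 < \delta$ for
all $s \in \omega$.

\begin{lemma}
If $G$ is amenable, then $ra_G(\omega,\delta)$ is the least value of
$|\supp f|$ over all $(\omega,\delta)$-invariant $f$.
\end{lemma}

{\noindent\bf Proof.} The trivial action on $\mathbb C$ is amenable, so each
such $f$ is an admissible $T$. Conversely, given $T$, amenability of $G$
provides an $\alpha$-invariant state $\varphi$ on $B$. Then
$f = \varphi \circ T$ is a probability function supported in $\supp T$, and
for $s \in \omega$,
$$\|s.f - f\|_1 \le
\varphi\Big(\sum_g |\alpha_s(T(s^{-1}g)) - T(g)|\Big) < \delta. \quad \Box$$

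\begin{lemma}
Let $G$ be amenable, $H \subset G$ a subgroup, and $\omega, \chi \subset G$
finite sets.
\begin{itemize}
\item[(a)] If each element of $\chi$ is a product of at most $k$ elements of
$\omega \cup \omega^{-1}$, then $ra_G(\chi,k\delta) \le ra_G(\omega,\delta)$.
\item[(b)] If $\omega \subset H$, then
$ra_H(\omega,\delta) \le ra_G(\omega,\delta)$.
\item[(c)] If $G = \bigsqcup_{r \in R} rH$ with $R$ finite, then
$ra_G(\omega,\delta) \le |R|\, ra_H(H \cap R^{-1}\omega R,\delta)$.
\item[(d)] If $G$ is abelian and $N > 2/\delta$ is an integer, then
$ra_G(\omega \cup \chi,\delta) \le N^{|\chi|}\, ra_G(\omega,\delta)$.
\end{itemize}
\end{lemma}

{\noindent\bf Proof.} (a) The function $s \mapsto \|s.f - f\|_1$ is
subadditive and takes the same value at $s$ and $s^{-1}$.

(b) A choice of right coset representatives gives a map $G \to H$ commuting
with left multiplication by $H$. Pushing functions forward along it increases
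neither $l^1$-norms nor sizes of supports.

(c) Let $f$ be $(H \cap R^{-1}\omega R,\delta)$-invariant on $H$, extended by
zero to $G$. For $s \in \omega$ write $sr = r'h_r$, where $r \mapsto r'$
permutes $R$ and $h_r \in H \cap R^{-1}\omega R$. Then
$\|sr.f - r'.f\|_1 < \delta$, so $|R|^{-1}\sum_r r.f$ is
$(\omega,\delta)$-invariant.

(d) For $a \in \chi$, replace $f$ by $N^{-1}\sum_{0 \le i < N} a^i.f$. The new
function is moved by at most $2/N$ under $a$. Since $G$ is abelian, no element
moves it more than it moved $f$. Do this once for each $a \in \chi$. $\Box$

\section{The Abelian Case}

In this section $A$ is any discrete abelian group and $\sigma \in Aut(A)$. Let
$X$ be the compact dual group, with Haar probability measure $m$. We write
both groups additively, and define $\hat\sigma$ and the Fourier transform by
$\langle a,\hat\sigma x\rangle = \langle \sigma a,x\rangle$ and
$\hat f(x) = \sum_a f(a)\langle a,x\rangle$.

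For an open neighborhood $U$ of $0$ in $X$, put
$$U_n = \{x : \hat\sigma^j x \in U \text{ for } 0 \le j < n\}, \qquad
h(U) = \limsup_{n \to \infty} \frac1n \log \frac{1}{m(U_n)}.$$
Then the topological entropy of $\hat\sigma$ is
\begin{equation}
h_{Top}(\hat\sigma) = \sup_U h(U).
\end{equation}
Indeed, for symmetric $U$ let $s_n(U)$ be the largest size of a subset of $X$
in which no two distinct points differ by an element of $U_n$. The definition
by separated sets reads
$h_{Top}(\hat\sigma) = \sup_U \limsup_n \frac1n \log s_n(U)$. The translates
of $U_n$ by a largest such set cover $X$, and the translates of $V_n$ are
disjoint if $V - V \subset U$. So $1/m(U_n) \le s_n(U) \le 1/m(V_n)$, which
gives (1).

\begin{lemma}
$ha(\sigma) \ge h(U)$ for every $U$.
\end{lemma}

{\noindent\bf Proof.} Take an open $V \ni 0$ with $V - V \subset U$. By the
definition of the topology on $X$, there are a finite $\omega \subset A$ and
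$\eta > 0$ such that
$$q(x) = \sum_{s \in \omega} |\langle s,x\rangle - 1|^2$$
is at least $\eta$ outside $V$. Put
$q_n = \sum_{0 \le j < n} q \circ \hat\sigma^j$.

By compactness, partition $X$ into Borel sets $P_0 = V, P_1, \ldots, P_k$,
each contained in a translate of $V$. Two points of a cell
$\bigcap_{0 \le j < n} \hat\sigma^{-j}P_{i_j}$ differ by an element of $U_n$,
so the cell has measure at most $m(U_n)$. On this cell
$q_n \ge \eta\,|\{j : i_j \ne 0\}|$. Summing over the cells gives, for every
$t > 0$,
\begin{equation}
\int e^{-tq_n}\,dm \le (1 + ke^{-t\eta})^n\, m(U_n).
\end{equation}

Now let $f$ be $(\omega_n,\delta)$-invariant and put $\xi = \sqrt f$. By
Plancherel's theorem $d\nu = |\hat\xi|^2\,dm$ is a probability measure, and by
Cauchy--Schwarz $|\hat\xi|^2 \le |\supp f|$. For $a \in \omega_n$,
Plancherel's theorem and the inequality $(\sqrt y - \sqrt z)^2 \le |y - z|$
give
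$$\int |\langle a,x\rangle - 1|^2\,d\nu(x) = \|a.\xi - \xi\|_2^2
\le \|a.f - f\|_1 < \delta.$$
Hence $\int q_n\,d\nu \le n|\omega|\delta$. By Jensen's inequality and (2),
$$e^{-tn|\omega|\delta} \le \int e^{-tq_n}\,d\nu
\le |\supp f|\,(1 + ke^{-t\eta})^n\, m(U_n).$$
Choosing $f$ with smallest support for each $n$, we obtain
$$ha(\sigma) \ge ha(\sigma,\omega,\delta)
\ge h(U) - t|\omega|\delta - \log(1 + ke^{-t\eta}).$$
Let $\delta \to 0$ and then $t \to \infty$. $\Box$

\begin{lemma}
$ha(\sigma) \le \sup_U h(U)$.
\end{lemma}

{\noindent\bf Proof.} For any probability function $f$ on $A$ write
$$f_n = f * (f \circ \sigma^{-1}) * \cdots * (f \circ \sigma^{-(n-1)}).$$
Given $\omega$ and $\delta$, fix an $(\omega,\delta)$-invariant $f$ and let
$S = \supp f$. Translating a convolution amounts to translating any one of its
factors, so $f_n$ is $(\omega_n,\delta)$-invariant. It remains to estimate the
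size of $\supp f_n = S + \sigma S + \cdots + \sigma^{n-1}S$.

Fix $0 < \theta < 1$. Let $g$ be the convolution, over $s \in S$, of the
geometric distributions $(1-\theta)\sum_{i \ge 0} \theta^i 1_{\{is\}}$. Then
$g \ge \theta\,(s.g)$ for each $s \in S$, because this holds for the factor
indexed by $s$. Convolving $n$ such inequalities, we get
$$g_n(a + b) \ge \theta^n g_n(a) \qquad (a \in A,\ b \in \supp f_n).$$
Summing over $b$ shows that $1 \ge \theta^n\,|\supp f_n|\,\|g_n\|_\infty$.

Since $\hat g$ is continuous and $\hat g(0) = 1$, the set
$U = \{x : |\hat g(x)|^2 > \theta\}$ is an open neighborhood of $0$. As $g_n$
has sum one, Plancherel's theorem gives
$$\|g_n\|_\infty \ge \|g_n\|_2^2
= \int \prod_{0 \le j < n} |\hat g(\hat\sigma^j x)|^2\,dm(x)
\ge \theta^n m(U_n).$$
Thus $|\supp f_n| \le \theta^{-2n}/m(U_n)$, and so
$ha(\sigma,\omega,\delta) \le \sup_U h(U) - 2\log\theta$. Let $\theta \to 1$.
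$\Box$

Together with (1), the two lemmas prove the duality theorem.

\begin{theorem}
For every automorphism $\sigma$ of a discrete abelian group,
$ha(\sigma) = \sup_U h(U) = h_{Top}(\hat\sigma)$.
\end{theorem}

\section{Subgroups of Finite Index}

We now pass from $A$ to a finite extension. What matters is that the constant
$N$ in Lemma 2.3(d) does not depend on the elements being adjoined.

\begin{proposition}
Let $A \subset G$ be an abelian subgroup of finite index. If
$\gamma \in Aut(G)$ restricts to an automorphism $\sigma$ of $A$, then
$ha(\gamma) = ha(\sigma)$.
\end{proposition}

{\noindent\bf Proof.} The group $G$ is amenable, and Lemma 2.3(b) gives
$ha(\sigma) \le ha(\gamma)$. For the other inequality write
$G = \bigsqcup_{r \in R} rA$ and $d = |R|$. Fix a finite $\omega \subset G$, a
number $\delta > 0$, and integers $N > 2/\delta$ and $l \ge 1$. Put
$$E = A \cap R^{-1}\omega_l R, \qquad
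D_k = A \cap R^{-1}\gamma^{kl}(R) \quad (k \ge 0).$$
Both $R$ and $\gamma^{kl}(R)$ meet each left coset of $A$ exactly once. Hence
$|D_k| \le d$, and every $r \in R$ can be written as $\gamma^{kl}(t)b^{-1}$
with $t \in R$ and $b \in D_k$.

An element of $A \cap R^{-1}\omega_{nl}R$ has the form
$r_1^{-1}\gamma^{kl}(s)r_2$ with $r_i \in R$, $s \in \omega_l$ and
$0 \le k < n$. Writing $r_i = \gamma^{kl}(t_i)b_i^{-1}$ turns it into
$$b_1\,\gamma^{kl}(t_1^{-1}st_2)\,b_2^{-1}.$$
The middle factor must lie in $A$, so $t_1^{-1}st_2 \in E$. Thus the middle
factor belongs to $E_{nl} = \bigcup_{0 \le j < nl}\sigma^j(E)$. Parts (c), (a)
and (d) of Lemma 2.3 now give
\begin{align*}
ra_G(\omega_{nl},3\delta)
&\le d\; ra_A(A \cap R^{-1}\omega_{nl}R,\,3\delta)\\
&\le d\; ra_A(E_{nl} \cup D_0 \cup \cdots \cup D_{n-1},\,\delta)\\
&\le d\,N^{dn}\, ra_A(E_{nl},\delta).
\end{align*}
Since $ra_G(\omega_n,3\delta)$ is nondecreasing in $n$, its exponential growth
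rate can be computed along multiples of $l$. Therefore
$$ha(\gamma,\omega,3\delta) \le ha(\sigma) + \frac{d\log N}{l}.$$
Let $l \to \infty$. $\Box$

\section{Crystallographic Groups}

Suppose from now on that $A$ is a finitely generated abelian group, with
torsion subgroup $F$. An automorphism $\sigma$ of $A$ induces
$\dot\sigma \in Aut(A/F) = GL(p,\mathbb Z)$. Let
$\lambda_1,\ldots,\lambda_p$ be its eigenvalues, with multiplicity, and put
$\mu_i = \max(1,|\lambda_i|)$. The next lemma is the classical entropy formula
for toral automorphisms.

\begin{lemma}
$\sup_U h(U) = \log(\mu_1\cdots\mu_p)$.
\end{lemma}

{\noindent\bf Proof.} The characters trivial on $F$ form an open subgroup
$\mathbb R^p/\mathbb Z^p$ of index $|F|$ in $X$, on which $\hat\sigma$ acts by
the transpose $M$ of $\dot\sigma$. Write $\mathbb R^p = W_+ \oplus W_0$, where
$W_+$ and $W_0$ are the $M$-invariant subspaces belonging to the eigenvalues
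of modulus $> 1$ and $\le 1$. Let $Q = Q_+ \times Q_0$ be a product of open
balls about $0$ in these subspaces, so small that $Q \cup MQ$ injects into the
torus. Let $U$ be the image of $Q$. By induction on $n$, $U_n$ is the
injective image of $\bigcap_{0 \le j < n} M^{-j}Q$.

By the Jordan form there is a constant $C$ such that $M^{-j}|_{W_+}$ and
$M^j|_{W_0}$ have norm at most $Cn^p$ whenever $0 \le j < n$. So with
$B_n = M^{-(n-1)}Q_+ \times Q_0$ we have
$$(Cn^p)^{-1}B_n \subset \bigcap_{0 \le j < n} M^{-j}Q \subset B_n.$$
As $\vol B_n = (\mu_1\cdots\mu_p)^{-(n-1)}\vol Q$, it follows that
$h(U) = \log(\mu_1\cdots\mu_p)$. These sets $U$ form a neighborhood base at
$0$, and shrinking a neighborhood cannot decrease $h$. $\Box$

\begin{theorem}
Let $A$ be a finitely generated abelian subgroup of finite index in $G$, and
let $\gamma \in Aut(G)$ restrict to $\sigma \in Aut(A)$. Then
$$ha(\gamma) = ha(\sigma) = ha(\dot\sigma) = \log(\mu_1\cdots\mu_p).$$
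\end{theorem}

{\noindent\bf Proof.} The first equality is Proposition 4.1. For the others,
apply Theorem 3.3 and Lemma 5.1 to $(A,\sigma)$ and to $(A/F,\dot\sigma)$.
$\Box$

\begin{corollary}
Suppose that $\mathbb Z^p$ is a normal subgroup of finite index in $G$, and
let $A$ be the center of its centralizer. Every $\gamma \in Aut(G)$ preserves
$A$. If $\rho(\gamma)$ is the induced automorphism of $A$ modulo torsion, with
eigenvalues $\lambda_i$, then
$$ha(\gamma) = ha(\rho(\gamma)) = \sum_i \log\max(1,|\lambda_i|).$$
\end{corollary}

{\noindent\bf Proof.} An element which centralizes $\mathbb Z^p$ has finitely
many conjugates. Conversely, if $g$ has finitely many conjugates, then
conjugation by $g$ fixes a finite index subgroup of $\mathbb Z^p$ pointwise,
and hence all of $\mathbb Z^p$. So the centralizer is characteristic in $G$,
and so is its center $A$. Since $\mathbb Z^p \subset A$, the group $A$ is
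finitely generated and of finite index, and Theorem 5.2 applies. $\Box$

Commutativity of the subgroup cannot be dropped from Proposition 4.1.

\begin{example}
{\em Let
$u = \left(\begin{smallmatrix} 2 & 1\\ 1 & 1\end{smallmatrix}\right)$ and
$r = \left(\begin{smallmatrix} 0 & -1\\ 1 & 0\end{smallmatrix}\right)$, so
that $rur^{-1} = u^{-1}$. The solvable group
$G = \mathbb Z^2 \rtimes \langle u,r\rangle$ contains
$K = \mathbb Z^2 \rtimes \langle u\rangle$ as a normal subgroup of index four.
Let $\gamma$ be conjugation by $u$ and $\sigma = \gamma|_{\mathbb Z^2}$. Then
$ha(\gamma|_K) < \infty$, while $ha(\gamma) = \infty$.

For the first assertion, Lemma 2.3(a) reduces us to sets
$\omega = E \cup \{u\}$ with $E \subset \mathbb Z^2$ finite. Take an integer
$N > 2/\delta$ and put $\chi = \bigcup_{0 \le i < N}\sigma^{-i}(E)$. If $f$ is
$(\chi_n,\delta)$-invariant on $\mathbb Z^2$, then
$N^{-1}\sum_{0 \le i < N} u^i.f$ is $(\omega_n,\delta)$-invariant on $K$. Hence
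$ha(\gamma|_K) \le ha(\sigma) < \infty$.

For the second, take $\omega = E \cup \{r\}$ and an integer $k \ge 1$. Since
$\gamma^j(r)r^{-1} = u^{2j}$, each element of
$\sigma^{2j}(E) = u^{2j}Eu^{-2j}$ with $0 \le j \le kn$ is a product of at
most $4k+1$ elements of $\omega_{n+1} \cup \omega_{n+1}^{-1}$. By Lemma 2.3(a)
and (b),
$$ra_{\mathbb Z^2}\Big(\bigcup_{0 \le j \le kn}\sigma^{2j}(E),\,
(4k+1)\delta\Big) \le ra_G(\omega_{n+1},\delta).$$
As $E$ and $\delta$ are arbitrary, $ha(\gamma) \ge k\,ha(\sigma^2)$. This
holds for all $k$, and $ha(\sigma^2) > 0$ by Theorem 5.2.}
\end{example}

\end{document}
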